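\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Second-order symmetric spaces of higher index}
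\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semi-Riemannian manifolds of arbitrary signature with $\nabla^2R=0$ and $\nabla R\neq0$. In Lorentzian signature they have a parallel null vector field, by a theorem of Senovilla on which their classification rests. Blanco, S\'anchez and Senovilla left open what happens for larger index. We show that there is always a canonical parallel, totally null distribution, but that Senovilla's theorem holds in signature $(p,q)$ if and only if $\min(p,q)\le1$ or $p+q\le5$. In index two we classify the spaces without a parallel null vector field. They are built from representations of $\mathfrak{su}(2)$ and $\mathfrak{sl}(2,\rr)$, and the smallest have dimension six. The proofs start from the holonomy of the metric $2\,\dd u\,\dd v+u^2g$ and the Lie algebra cocycle attached to it.
\end{abstract}

\maketitle
\tableofcontents

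\section{Introduction}

\subsection{Background}
A semi-Riemannian manifold $(M,g)$ is \emph{second-order symmetric} if its curvature tensor satisfies $\nabla^2R=0$. It is called \emph{proper} if in addition $\nabla R\ne0$. By the work of Nomizu and Ozeki \cite{NO} and of Tanno \cite{Ta}, a Riemannian manifold is never proper. Indefinite metrics behave differently, as one sees from plane waves whose profile is an affine function of the wave coordinate.

The Lorentzian case was solved in two steps. First, Senovilla \cite[Theorem 4.2]{Se08} proved that a simply connected, proper second-order symmetric Lorentzian manifold has a parallel null vector field. Then Blanco, S\'anchez and Senovilla \cite{BSS}, and by holonomy methods Alekseevsky and Galaev \cite{AG}, showed that the plane waves just mentioned are the only indecomposable examples. Galaev \cite{Ga} obtained the analogous result in order three.

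At the end of the introduction of \cite{BSS}, the case of index greater than one is posed as an open problem. The authors point out that it is unclear whether even the first step survives. The general results in higher index that we know of are curvature identities and rigidity statements under non-degeneracy assumptions, see \cite{Se08,Se23}. One cannot expect an explicit list in all signatures, because there is none for symmetric spaces. These have been listed in index two and are otherwise described by a structure theory \cite{CP,KO}. This leaves two natural tasks:
\begin{itemize}
\item[(A)] Find the parallel structure that the condition $\nabla^2R=0\neq\nabla R$ forces in arbitrary signature.
\item[(B)] Decide in which signatures Senovilla's theorem holds, and describe the exceptions.
\end{itemize}

Our approach comes from the work of Alekseevsky, Cort\'es and Leistner \cite{ACL} on cones with a parallel null line. They identify such a cone with a \emph{double warped extension} $2\,\dd u\,\dd v+u^2g$, and they describe its holonomy algebra by an ideal of translations and a cocycle of the holonomy algebra of $g$. We apply this construction to a second-order symmetric metric $g$, for which $R$ and $\nabla R$ combine to a single parallel object on the extension. The translations then lead to the answer to (A). The cocycle leads to the exceptions in (B).

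\subsection{Results}
In Section \ref{nullsec} we answer (A).

\begin{theorem}\label{structure}
Let $(M,g)$ be a proper second-order symmetric manifold of any signature. Set $U=\{z\in TM\mid\nabla_zR=0\}$ and $N=U\cap U^\perp$. Then $N$ is a non-zero, parallel, totally null distribution, and $(\nabla_zR)(X,Y,Z,T)$ vanishes in each of the following cases:
\begin{enumerate}
\item one of the five arguments lies in $N$;
\item $z$ and $X$ lie in $N^\perp$;
\item $X$ and $Y$ lie in $N^\perp$.
\end{enumerate}
In particular, the bundles $N$ and $N^\perp/N$ have parallel curvature, and all scalar polynomial curvature invariants of $g$ are constant.
\end{theorem}

It need not be possible to find a parallel vector field in $N$, or anywhere else. Our main result gives the exact range of Senovilla's theorem.

\begin{theorem}\label{main}
If $\min(p,q)\le1$ or $p+q\le5$, then every simply connected, proper second-order symmetric manifold of signature $(p,q)$ has a parallel null vector field. In every other signature there is a simply connected, indecomposable, proper second-order symmetric manifold without any non-zero parallel vector field.
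\end{theorem}

An example of signature $(2,4)$ is the following polynomial metric on $\rr^6$, which we verify by hand in Section \ref{explicitsec}:
\begin{equation}\label{sixmetric}
\begin{split}
g={}&2(\dd\xi+\xi y\,\dd x)\,\dd x+2\big(\dd\zeta+(w-\zeta y)\,\dd x\big)\big(\dd y+\tfrac12y^2\dd x\big)\\
&+(\dd z-\sqrt2\,y\,\dd x)^2+\dd w^2 .
\end{split}
\end{equation}

In index two we find all the exceptions. They are deformations of symmetric spaces with transvection algebra $\fd=\fl\oplus\fa\oplus\fl^*$. Here $\fl=\fl_+\oplus\fl_-$ is the symmetric pair of the sphere or the hyperbolic plane ($\epsilon=1$), or of the de Sitter plane ($\epsilon=-1$), and $\fa=\fa_+\oplus\fa_-$ is an orthogonal $\fl$-module. Let $\fa_j$ be the isotypic component of $\fa$ that belongs to the irreducible complex representation of dimension $2j+1$. The deformation $M(\fd,\tau,h)$, constructed in Section \ref{defsec}, depends on vectors $\tau\in\fa_0$ and $h=h_0+\sum_{j\ge2}h_j\in\fa_-$, where $h_j\in\fa_j$ is fixed by $\fl_+$. They are subject to
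\begin{equation}\label{quadric}
\la\tau,h_0\ra=0,\qquad
\la h_0,h_0\ra+2\epsilon\la\tau,\tau\ra=\sum_{j\ge2}\frac{2\la h_j,h_j\ra}{(j-1)(j+2)} .
\end{equation}

\begin{theorem}\label{indextwo}
A simply connected, proper second-order symmetric manifold of signature $(2,n)$ has no parallel null vector field if and only if, near each point, it is the product of a Riemannian symmetric space and a space $M(\fd,\tau,h)$ with $\fa_-$ positive definite and $(\tau,h)\neq0$.
\end{theorem}

Theorems \ref{main} and \ref{indextwo} are proved in Section \ref{proofsec}. There we also show that in signature $(2,2)$ only plane waves occur. We do not list the remaining spaces of index two, which have a parallel null vector field. For these, and for higher index, Theorem \ref{realise} reduces the local classification to a system of quadratic equations.

\section{Preliminaries}

\subsection{Conventions}
Manifolds are smooth and connected. In signature $(p,q)$ the index $p$ counts the negative directions. We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,T)=\la R(X,Y)Z,T\ra$. We fix a point $o$, set $V=T_oM$ and identify $V^*$ with $V$. The space of algebraic curvature tensors on $V$ is denoted by $\mathcal K$, and the action of $A\in\so(V)$ on tensors by a dot.

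The tensor $S=\nabla R$ is regarded as a linear map $V\to\mathcal K$, $z\mapsto S_z$, with kernel $U$. It satisfies the second Bianchi identity
\begin{equation}\label{bianchi}
S_z(X,Y)+S_X(Y,z)+S_Y(z,X)=0 .
\end{equation}
The equation $A\cdot S=0$ means that $A\cdot S_z=S_{Az}$ for all $z$.

\subsection{The holonomy of the double warped extension}
As in \cite[Section 4]{ACL}, consider $\widetilde g=2\,\dd u\,\dd v+u^2g$ on $\rr^+\times\rr\times M$. The vector field $\partial_v$ is parallel, and
\[
\widetilde\nabla_XY=\nabla_XY-u\,g(X,Y)\partial_v,\qquad \widetilde\nabla_X\partial_u=\tfrac1uX
\]
for vector fields $X,Y$ on $M$. We restrict the tangent bundle to $M=\{u=1,v=0\}$ and divide by $\partial_v$. This gives the bundle $\mathcal T=TM\oplus\rr\partial_u$ with Cartan's affine connection
\[
D_X(Y+t\partial_u)=\nabla_XY+tX+X(t)\partial_u .
\]
Its holonomy algebra $\widetilde\h$ lies in $\so(V)\ltimes V$, where $(A,a)$ maps $Y+t\partial_u$ to $AY+ta$. The linear part of $\widetilde\h$ is the holonomy algebra $\h$ of $g$.

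\begin{lemma}\label{warplemma}
If $\nabla^2R=0$, then every $(A,a)\in\widetilde\h$ satisfies $A\cdot S=0$ and $A\cdot R=S_a$.
\end{lemma}

\begin{proof}
Define $\Phi(Y+t\partial_u)=tR+\nabla_YR$. Then
\[
\nabla_X\big(\Phi(Y+t\partial_u)\big)-\Phi\big(D_X(Y+t\partial_u)\big)=\nabla^2_{X,Y}R=0 .
\]
So $\Phi$ is parallel and intertwines the holonomy representations. That is, $A\cdot(tR+S_Y)=S_{AY+ta}$ for all $t$ and $Y$.
\end{proof}

Hence $U$ is $\h$-invariant and contains the translations $\widetilde\h\cap V$. As in \cite[Section 5.1]{ACL}, the rule $\varphi(A)=a\bmod U$ defines a cocycle $\varphi\in Z^1(\h,V/U)$.

The connection induced on endomorphisms of $\mathcal T$ is $D_z(A,a)=(\nabla_zA,\nabla_za-Az)$. The curvature of $D$ and its first two derivatives therefore give the elements
\[
(R(X,Y),0),\qquad (S_z(X,Y),-R(X,Y)z),\qquad (0,-2S_z(X,Y)z)
\]
of $\widetilde\h$. By Lemma \ref{warplemma}, the pair $(R,S)$ is admissible in the following sense.

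\begin{definition}
Let $R\in\mathcal K$, and let $S:V\to\mathcal K$ be a linear map satisfying \eqref{bianchi}. The pair $(R,S)$ is \emph{admissible} if, for all $X,Y,z\in V$,
\begin{align}
R(X,Y)\cdot R&=0,\tag{A1}\\
R(X,Y)\cdot S&=0,\tag{A2}\\
S_z(X,Y)\cdot R&=-S_{R(X,Y)z},\tag{A3}\\
S_z(X,Y)\cdot S&=0,\tag{A4}\\
S_z(X,Y)z&\in U.\tag{A5}
\end{align}
We write $\h_0$ for the span of the $R(X,Y)$ and $\s$ for the span of the $S_z(X,Y)$.
\end{definition}

Equation (A3) gives the values of the cocycle, and (A5) says that the translations lie in $U$. As necessary conditions, these identities were already derived from the Ricci identity in \cite[Section 2]{Se08}.

\subsection{Realisation of admissible pairs}
The identities above are also sufficient. To see this we use Cartan's existence theorem in the form given in \cite[Appendix]{Br}. It concerns structure equations
\[
\dd\eta^i=-\tfrac12C^i_{jk}(f)\,\eta^j\wedge\eta^k,\qquad \dd f^a=F^a_i(f)\,\eta^i
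\]
with smooth coefficients, for which $\dd^2\eta=0$ and $\dd^2f=0$ are formal consequences of the equations. It asserts that they are satisfied by a coframe $\eta$ and a map $f$ on some manifold, with any prescribed value of $f$ at one point.

\begin{theorem}\label{realise}
Every admissible pair is the pair $(R,\nabla R)$ at a point of a second-order symmetric manifold, and it determines the germ of the metric up to isometry. The holonomy algebra of any such manifold is $\h=\h_0+\s$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the affine space $R+S_V\subset\mathcal K$, and let
\[
\fk=\{A\in\so(V)\mid A\cdot S=0,\ A\cdot R\in S_V\}.
\]
This is a Lie algebra, and its action on $\mathcal K$ is tangent to $\mathcal R$. By (A1)--(A4), every $R'=R+S_z$ in $\mathcal R$ takes values in $\fk$. Moreover,
\[
R'(X,Y)\cdot R'=S_{R(X,Y)z}-S_{R(X,Y)z}+S_{S_z(X,Y)z}=0 .
\]
For one-forms $\vartheta$ and $\alpha$ with values in $V$ and $\fk$, and a function $R'$ with values in $\mathcal R$, consider
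\[
\dd\vartheta=-\alpha\wedge\vartheta,\qquad
\dd\alpha=-\alpha\wedge\alpha+\tfrac12R'(\vartheta,\vartheta),\qquad
\dd R'=S_\vartheta-\alpha\cdot R'.
\]
The two Bianchi identities give $\dd^2\vartheta=0$ and $\dd^2\alpha=0$. The identities $R'(X,Y)\cdot R'=0$ and $\fk\cdot S=0$ give $\dd^2R'=0$. So there is a solution with $R'=R$ at one point. Restrict it to a submanifold through this point on which $\vartheta$ is a coframe. There $\alpha$ is the Levi-Civita connection of $\la\vartheta,\vartheta\ra$, the curvature is $R'$, and $\nabla R'=S$ is parallel.

In a parallel frame along a curve from $o$, the curvature of a second-order symmetric metric is $R+S_{z(t)}$, where $z(t)$ is the development of the curve. Applied to radial geodesics, this determines the Jacobi equation, and hence the metric in normal coordinates. Applied to all curves, it gives $\h=\h_0+\s$ by the Ambrose--Singer theorem.
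\end{proof}

If $(R,S)$ is admissible, then so is $(R,tS)$ for all $t\in\rr$. Thus every second-order symmetric germ is a deformation of the symmetric germ with pair $(R,0)$, which we call its \emph{symmetric model}.

\section{The parallel null distribution}\label{nullsec}
In this section we exploit the condition (A5) on the translations.

\begin{proof}[Proof of Theorem \ref{structure}]
Since $S$ is parallel, so are $U$ and $N$. Clearly $N$ is totally null, and $N^\perp=U+U^\perp$. Let $w\in U^\perp$. We polarise (A5), take the scalar product with $w$ and use the pair symmetry of $S_x$. This gives
\begin{equation}\label{skew}
S_x(z,w)=-S_z(x,w)\qquad\text{for all }x,z\in V .
\end{equation}
With \eqref{bianchi} it follows that
\begin{equation}\label{factor2}
S_w(x,z)=-2S_x(z,w)\qquad\text{for all }x,z\in V .
\end{equation}
If $w\in N$, the left-hand side vanishes, which proves (1).

If $x\in U$, the right-hand side of \eqref{factor2} vanishes, so $S_w(U,V)=0$. If $z\in U^\perp$, we may exchange the roles of $z$ and $w$ in \eqref{skew} and obtain $S_w(x,z)=S_x(z,w)$. Together with \eqref{factor2} this gives $S_w(V,U^\perp)=0$. As $S_U=0$, we have proved (2).

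Statement (3) follows from (2) and \eqref{bianchi}. If $N$ were zero, (3) would give $S=0$. By (1) and (3), the curvatures of $N$ and $N^\perp/N$ are parallel.

Finally, write $V=N\oplus W\oplus Q$ with $Q$ totally null and $W=(N\oplus Q)^\perp$. Give the three summands the weights $1$, $0$ and $-1$. As $R$ takes values in the stabiliser of $N$, it has only components of non-negative weight. By (1) and (3), the tensors $S$ and $S_z$ have only components of positive weight. So every complete contraction that involves $S$ or $S_z$ vanishes. This includes the derivative in direction $z$ of any contraction of copies of $R$.
\end{proof}

We record two consequences. First,
\begin{equation}\label{sflag}
\s N=0,\qquad \s N^\perp\subset N .
\end{equation}
Second, $S$ vanishes as soon as three of its arguments lie in $N^\perp$. Hence
\begin{equation}\label{three}
\text{$S$ is a sum of monomials in $\textstyle\bigotimes^5N^\perp$ with at least three factors in $N$.}
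\end{equation}

\section{The symmetric model}
Throughout this section $(R,S)$ is admissible and $S\ne0$. By (A1), the brackets $[X,Y]=-R(X,Y)$ and $[A,X]=AX$ make $\g=\h_0\oplus V$ a Lie algebra. It has an involution $\theta$ with eigenspaces $\h_0$ and $V$, and $\h_0=[V,V]$. The scalar product of $V$ extends to a non-degenerate invariant one on $\g$, for which $\h_0\perp V$ and
\begin{equation}\label{Rbracket}
R(X,Y,Z,T)=-\la[X,Y],[Z,T]\ra .
\end{equation}

\subsection{The semisimple factor}
Let $\g_s$ be the largest semisimple ideal of $\g$, and let $\g'$ be its centraliser. Then $\g=\g_s\oplus\g'$ is an orthogonal and $\theta$-invariant decomposition. Accordingly we write $V=V_s\oplus V'$ and $\h_0=\h_s\oplus\h'$. The algebra $\h_s$ is the fixed algebra of an involution of $\g_s$, so it acts completely reducibly on $V_s$. Since $\g_s$ has no centre, $\h_sV_s=V_s$.

\begin{lemma}\label{split}
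We have $N\subset V'$, and $S$ vanishes if one of its arguments lies in $V_s$. Hence the germ defined by $(R,S)$ is the product of a symmetric germ tangent to $V_s$ and a second-order symmetric germ tangent to $V'$.
\end{lemma}

\begin{proof}
As $N$ is $\h_s$-invariant, it is the sum of $N_s=N\cap V_s$ and $N\cap V'$. By complete reducibility there is an invariant, totally null subspace $C\subset V_s$ that is dual to $N_s$. Let $V_1=N_s\oplus C$, and let $E\in\so(V)$ act by $1$ on $N_s$, by $-1$ on $C$ and by $0$ on $V_1^\perp$.

The map $E$ commutes with $\h_0$, so the pair symmetry of $R$ gives $R(EX,Y)+R(X,EY)=0$. Thus $E$, extended by zero on $\h_s$, is a derivation of $\g_s$ that commutes with $\theta$. Therefore $E\in\h_s$, and $E\cdot S=0$ by (A2). Now $S$ lies in a tensor power of $N^\perp\subset N_s\oplus V_1^\perp$, where $E$ has only the eigenvalues $1$ and $0$. So $S$ lies in a tensor power of $V_1^\perp$, and in particular $C\subset U$. Since $N_s\subset U^\perp$ is dual to $C$, we get $N_s=0$.

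It follows that $V_s\subset N^\perp$. Let $A\in\s$, let $x,y,z\in V_s$ and let $w\in V$. By (A3) we have $A\cdot R=S_a$ for some $a$, so $(A\cdot R)(x,y,z,w)=0$ by Theorem \ref{structure}(3). The vectors $Ax$, $Ay$ and $Az$ lie in $N\subset V'$ and do not contribute to this expression. What remains is $R(x,y,z,Aw)=0$. Hence $A$ annihilates $\h_sV_s=V_s$. By \eqref{bianchi} we also have $S_z=0$ for $z\in V_s$. The last statement follows from the uniqueness in Theorem \ref{realise}.
\end{proof}

\begin{proposition}\label{solvable}
If $\g'$ is solvable, then $\h$ annihilates a non-zero vector in $N$.
\end{proposition}

\begin{proof}
Both $\s$ and $\h_s$ act trivially on $N$, by \eqref{sflag} and Lemma \ref{split}. The algebra $\h'\subset[\g',\g']$ acts by nilpotent endomorphisms, so Engel's theorem applies.
\end{proof}

\subsection{Double extensions by a three-dimensional simple algebra}\label{doublesec}
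The following algebras are double extensions in the sense of \cite{MR}. They are familiar from the classification of symmetric spaces of index two \cite{CP,KO}.

Let $\fl=\fl_+\oplus\fl_-$ be a real three-dimensional simple Lie algebra with an involution such that $Q=\fl_-$ has dimension two. Choose $J\in\fl_+$ so that $\epsilon=\det(J|_Q)=\pm1$, and define an area form $\omega$ on $Q$ by
\[
[x,y]=\omega(x,y)J .
\]
Let $\fa=\fa_+\oplus\fa_-$ be an $\fl$-module with a non-degenerate invariant scalar product such that
\[
\fa_+\perp\fa_-,\qquad J\fa_\pm\subset\fa_\pm,\qquad Q\cdot\fa_+\subset\fa_-,\qquad Q\cdot\fa_-=\fa_+ .
\]
We write $W=\fa_-$. The last condition implies that the trivial component $\fa_0$ lies in $W$.

On $\fd=\fl\oplus\fa\oplus\fl^*$ take the scalar product given by the dual pairing of $\fl$ and $\fl^*$, the scalar product of $\fa$, and an arbitrary multiple of the Killing form on $\fl$. The bracket is defined by the action of $\fl$ on the three summands and by
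\[
[a,b]\in\fl^*,\quad \la[a,b],L\ra=\la L\cdot a,b\ra\quad(a,b\in\fa,\ L\in\fl),\qquad[\fl^*,\fa\oplus\fl^*]=0 .
\]
The odd part of $\fd$ is
\[
V=Q\oplus W\oplus P,\qquad P=\fl_-^*,
\]
and the even part is $[V,V]=\rr J\oplus\fa_+\oplus\fl_+^*$. The plane $P$ is totally null, with $P^\perp=W\oplus P$. The signature of $V$ is that of $W$ plus $(2,2)$. The line $\fl_+^*$ acts on $V$ by the multiples of the endomorphism $\Omega$ with kernel $P^\perp$, image $P$ and $\la\Omega x,y\ra=\omega(x,y)$ for $x,y\in Q$. It commutes with $J$.

\begin{proposition}\label{nonsolvable}
Assume that $\g'$ is not solvable. Then $V'$ contains a totally null plane. If $V$ has index two, then $V_s$ is positive definite, $\g'$ is one of the algebras $\fd$ with $W$ positive definite, and $N=P$.
\end{proposition}

\begin{proof}
Let $\fr$ be the radical of $\g'$, and let $\fr^\perp$ be its orthogonal ideal in $\g'$. Invariance of the scalar product gives $[\fr,\fr^\perp]=0$. So $\fr^\perp$ is reductive, and its derived algebra is a semisimple ideal of $\g'$, hence zero. Thus $\fr^\perp\subset\fr$ is totally null.

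Choose a $\theta$-invariant Levi subalgebra $\fl\ne0$, which exists by \cite{Taft}. Then $\fr^\perp=\fl^*$. Since $\fl_+=[\fl_-,\fl_-]$, the totally null space $P=\fl_-^*$ has dimension at least two.

Now let the index be two. Then $\dim\fl_-=2$, so $\fl$ is three-dimensional and simple, and $V_s$ is positive definite. Set $\fa=(\fl\oplus\fl^*)^\perp\subset\g'$. This is a $\theta$-invariant $\fl$-module, $\fr=\fa\oplus\fl^*$, and $W=\fa_-$ is positive definite.

The elements of $\fa_+$ lie in $\fr\cap[\g',\g']$, so they act nilpotently. They also act skew-symmetrically on $(W\oplus P)/P$, which is positive definite, so they act trivially there. Hence $[\fa_+,\fa_-]\subset\fl^*$, and by invariance $[\fa_-,\fa_-]\subset\fl^*$. From $\h'=[V',V']$ we now get $\fa_+=\fl_-\cdot\fa_-$, and the Jacobi identity gives $[\fa_+,\fa_+]\subset\fl^*$. The remaining brackets are fixed by invariance, so $\g'=\fd$.

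To prove $N=P$ we may assume that $V=V'$, by Lemma \ref{split}. Suppose that $N\ne P$. We claim that $J$ then has a single real eigenvalue $\lambda$ on $N$.
\begin{itemize}
\item If $N\subset P^\perp$, then $N\subset P$ because $W$ is definite. So $N$ is a $J$-invariant line in $P$.
\item If $N\not\subset P^\perp$, then $0\ne\Omega N\subset N\cap P$. As $\dim N\le2$, the space $N\cap P$ is a line, and $\Omega$ induces a $J$-equivariant isomorphism $N/(N\cap P)\to N\cap P$.
\end{itemize}
In both cases $J$ has a real eigenvector in $P$, so $\epsilon=-1$ and $\lambda=\pm1$. Then $J$ is diagonalisable over $\rr$ on every $\fl$-module. In particular it vanishes on the definite space $W$, and its eigenvalues on $V$ lie in $\{0,\pm1\}$. By \eqref{three}, $S$ is a sum of eigenvectors of $\lambda J$ with eigenvalues at least $3-2=1$. This contradicts $J\cdot S=0$.
\end{proof}

\section{Deformations of the double extensions}\label{defsec}
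In this section $R$ is the curvature tensor \eqref{Rbracket} of an algebra $\fd$, and $W$ may have any signature. We determine the admissible pairs $(R,S)$ for which $S$ satisfies conditions (1)--(3) of Theorem \ref{structure} with $P$ in place of $N$. We fix a basis $e_1,e_2$ of $Q$ with $\omega(e_1,e_2)=1$.

\subsection{The equations}
Give $\fl$, $\fa$ and $\fl^*$ the degrees $0$, $1$ and $2$. This is a grading of the Lie algebra $\fd$. We say that a covariant tensor on $V$ has \emph{degree} $d$ if it vanishes on homogeneous arguments unless their degrees add up to $d$. By \eqref{Rbracket}, $R$ is a sum of tensors of degrees $0$ and $2$.

For $B\in\mathrm{Hom}(Q,W)$ let $\widehat B\in\so(V)$ be the endomorphism that equals $B$ on $Q$, maps $W$ to $P$ and annihilates $P$. The $\widehat B$ and $\Omega$ span the space of all $A\in\so(V)$ with $AP=0$ and $AP^\perp\subset P$. The algebra $\h_0$ is spanned by $J$, $\Omega$ and the $\widehat B_b$ with $b\in\fa_+$, where $B_bx=-x\cdot b$.

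Since $\widehat B$ raises degrees by one, the curvature tensor $\widehat B\cdot R$ has degree one. For $X,Y,y\in Q$ and $w\in W$, equation \eqref{Rbracket} gives
\begin{align*}
R(BX,Y,y,w)+R(X,BY,y,w)&=\la y\cdot(X\cdot BY-Y\cdot BX),w\ra,\\
R(X,Y,By,w)+R(X,Y,y,\widehat Bw)&=-\omega(X,Y)\la JBy-BJy,w\ra .
\end{align*}
Hence $\widehat B\cdot R$ is determined by
\begin{equation}\label{BR}
(\widehat B\cdot R)(e_1,e_2,y,w)=\big\la JBy-BJy-y\cdot(e_1\cdot Be_2-e_2\cdot Be_1),\,w\big\ra .
\end{equation}

Next consider a bilinear map $s:Q\times Q\to W$. We write it as
\[
s(x,y)=s_xy=\sigma(x,y)+\omega(x,y)\tau
\]
with $\sigma$ symmetric and $\tau\in W$. It defines a tensor $S$ of degree one by
\begin{equation}\label{Sdef}
\begin{gathered}
S_x(X,Y)=\omega(X,Y)\,\widehat s_x,\qquad S_x(y,w)=\la s(x,y),w\ra\,\Omega,\\
S_w(X,Y)=-2\la\tau,w\ra\,\omega(X,Y)\,\Omega,
\end{gathered}
\end{equation}
where $x,y,X,Y\in Q$ and $w\in W$. The last formula is equation \eqref{bianchi} for the arguments $w,X,Y$. All other Bianchi identities hold because $\dim Q=2$. This $S$ satisfies (1)--(3) with respect to $P$. We set
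\[
K(\sigma)=\la\sigma(e_1,e_1),\sigma(e_2,e_2)\ra-\la\sigma(e_1,e_2),\sigma(e_1,e_2)\ra .
\]

\begin{proposition}\label{equations}
Let $S:V\to\mathcal K$ satisfy \eqref{bianchi} and conditions (1)--(3) with respect to $P$. Then $(R,S)$ is admissible if and only if $S$ has the form \eqref{Sdef} and
\begin{enumerate}
\item[(a)] $\sigma$ is $J$-invariant and $\tau\in\fa_0$;
\item[(b)] $e_1\cdot\sigma(x,e_2)=e_2\cdot\sigma(x,e_1)$ for all $x\in Q$;
\item[(c)] $\la\tau,\sigma(x,y)\ra=0$ for all $x,y\in Q$, and $K(\sigma)+2\la\tau,\tau\ra=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z,X,Y\in Q$ we have $R(X,Y)z=-\omega(X,Y)Jz$. So in this case (A3) reads
\begin{equation}\label{cocycleeq}
S_z(e_1,e_2)\cdot R=S_{Jz}.
\end{equation}
By (1) and (3), $S_z(e_1,e_2)$ has the form $\widehat B+c\,\Omega$. As $\Omega\cdot R=0$, the left-hand side of \eqref{cocycleeq} has degree one. Since $J$ is invertible on $Q$, admissibility forces $S_x$ to have degree one for all $x\in Q$. By (1) and (2), $S_P=0$ and $S_w$ has degree zero for $w\in W$. Thus $S$ has the form \eqref{Sdef}, which we assume from now on. Condition (A1) holds by construction, and we go through the others.

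\emph{Condition (A3) for the remaining arguments.} If the degrees of $z,X,Y$ add up to at least two, both sides vanish, because $R(X,Y)z\in P$. If they add up to one, the left-hand side is a multiple of $\Omega\cdot R=0$. The relevant values of $R$ are
\[
R(y,w)z=z\cdot y\cdot w,\qquad R(X,Y)w=-\omega(X,Y)Jw .
\]
So the condition is that $y\cdot z\cdot\tau=0$ for all $y,z\in Q$, and $J\tau=0$. Then the Casimir operator annihilates $\tau$. Hence the condition is equivalent to $\tau\in\fa_0$, which we also assume from now on.

\emph{Conditions (A2) and (A4).} We have $\Omega\cdot S=0$, and $J\cdot S=0$ means that $\sigma$ is $J$-invariant. The tensor $\widehat B\cdot S$ has degree zero. It is determined by
\[
-(\widehat B\cdot S)_x(e_1,e_2,e_1,e_2)=-2\la\tau,Bx\ra+2\la s(x,e_1),Be_2\ra-2\la s(x,e_2),Be_1\ra .
\]
Using $\omega(x,e_1)e_2-\omega(x,e_2)e_1=-x$, we see that $\widehat B\cdot S=0$ if and only if
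\begin{equation}\label{BS}
\la\sigma(x,e_1),Be_2\ra-\la\sigma(x,e_2),Be_1\ra=2\la\tau,Bx\ra\qquad\text{for all }x\in Q .
\end{equation}
For $B=B_b$ the right-hand side vanishes. As $b$ ranges over $\fa_+$, we obtain (b). For $B=s_z$, equation \eqref{BS} becomes
\[
K(\sigma)\,\omega(x,z)+\la\sigma(x,z),\tau\ra=2\la\sigma(x,z),\tau\ra-2\la\tau,\tau\ra\,\omega(x,z).
\]
Its symmetric and skew-symmetric parts in $x,z$ are the two equations in (c).

So (a)--(c) are necessary. It remains to check that they imply \eqref{cocycleeq} and (A5). For $B=s_z$, the term $e_1\cdot Be_2-e_2\cdot Be_1$ in \eqref{BR} vanishes by (a) and (b). The $J$-invariance of $s$ gives $Js_z-s_zJ=s_{Jz}$. Hence $\widehat s_z\cdot R=S_{Jz}$, which is \eqref{cocycleeq}. Finally, if $x$ is the $Q$-component of $z\in V$, then $S_z(X,Y)z$ is a multiple of $\sigma(x,x)$ modulo $P$. This vector lies in $U$ by (c).
\end{proof}

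\subsection{The solutions}
The form $\gamma(x,y)=\omega(x,Jy)$ is a non-degenerate, $J$-invariant scalar product on $Q$. For a symmetric $\sigma$ we define $h=\frac12\operatorname{tr}_\gamma\sigma\in W$. The isotypic components $\fa_j$ are eigenspaces of the Casimir operator, so they are mutually orthogonal and invariant under the involution. We denote the components of $h$ by $h_j$.

\begin{lemma}\label{solutions}
The map $\sigma\mapsto h$ is a bijection from the $J$-invariant solutions of (b) onto $\{h\in W\mid Jh=0,\ h_1=0\}$. The $\fa_0$-component of $\sigma$ is $\gamma\ot h_0$, and
\[
K(\sigma)=\epsilon\Big(\la h_0,h_0\ra-\sum_{j\ge2}\frac{2\la h_j,h_j\ra}{(j-1)(j+2)}\Big).
\]
\end{lemma}

\begin{proof}
We complexify. Let $\lambda^2=-\epsilon$ and $H=J/\lambda$. Choose a basis $e,f$ of $Q\ot\mathbb C$ with $[H,e]=e$, $[H,f]=-f$ and $[e,f]=2H$. On the vectors of $H$-weight $m$ in $\fa_j$ we have
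\[
fe=(j-m)(j+m+1),\qquad ef=(j+m)(j-m+1).
\]
The $J$-invariance of $\sigma$ means that $\sigma(e,e)$, $\sigma(e,f)$ and $\sigma(f,f)$ have weights $2$, $0$ and $-2$. As $e$ and $f$ are null for $\gamma$, we have $\sigma(e,f)=\gamma(e,f)h$. Condition (b) reads
\[
f\cdot\sigma(e,e)=e\cdot\sigma(e,f),\qquad e\cdot\sigma(f,f)=f\cdot\sigma(e,f).
\]

We solve this in each $\fa_j$. Only integers $j$ contribute. For $j\le1$ the components of $\sigma(e,e)$ and $\sigma(f,f)$ vanish. So $h_0$ is arbitrary, and $h_1=0$. For $j\ge2$ and any $h_j$ of weight zero there is exactly one solution, namely
\[
\sigma(e,e)_j=\frac{\gamma(e,f)\,e\cdot e\cdot h_j}{(j-1)(j+2)},\qquad
\sigma(f,f)_j=\frac{\gamma(e,f)\,f\cdot f\cdot h_j}{(j-1)(j+2)} .
\]
It takes values in $W\ot\mathbb C$, and by uniqueness it is real if $h$ is real. The formula for $ef$ gives
\[
\la\sigma(e,e)_j,\sigma(f,f)_j\ra=\gamma(e,f)^2\,\frac{j(j+1)}{(j-1)(j+2)}\,\la h_j,h_j\ra .
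\]
The formula for $K(\sigma)$ now follows from $\gamma(e,f)^2=-\epsilon\,\omega(e,f)^2$ and
\[
\omega(e,f)^2K(\sigma)=\la\sigma(e,e),\sigma(f,f)\ra-\la\sigma(e,f),\sigma(e,f)\ra .\qedhere
\]
\end{proof}

By this lemma, condition (c) is equivalent to \eqref{quadric}.

\begin{definition}\label{models}
Let $\tau\in\fa_0$ and $h\in W$ satisfy $Jh=0$, $h_1=0$ and \eqref{quadric}. We denote by $M(\fd,\tau,h)$ a simply connected representative of the second-order symmetric germ that Theorem \ref{realise} attaches to the corresponding pair $(R,S)$. It is proper if and only if $(\tau,h)\ne0$.
\end{definition}

\begin{lemma}\label{parallel}
The parallel vector fields on $M(\fd,\tau,h)$ correspond to the vectors in $\fa_0$ that are orthogonal to $\tau$ and $h_0$.
\end{lemma}

\begin{proof}
The holonomy algebra is spanned by $J$, $\Omega$, the $\widehat B_b$ and the $\widehat s_z$. Since $J$ is invertible on $Q$ and on $P$, a fixed vector $w$ lies in $W$. It is annihilated by all $\widehat B_b$ if and only if $Q\cdot w=0$, that is, $w\in\fa_0$. It is then annihilated by all $\widehat s_z$ if and only if it is orthogonal to the values of $\gamma\ot h_0+\omega\ot\tau$.
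\end{proof}

\begin{remark}
Equation \eqref{cocycleeq} says that $\varphi(\widehat s_z)=Jz$, although $\widehat s_z$ acts trivially on $V/P^\perp$. So for $(\tau,h)\neq0$ the cocycle defines a non-zero class in $H^1(\h,V/P^\perp)$. This is the point at which index two differs from index one. If an indecomposable Lorentzian algebra $\h$ acts non-trivially on an invariant null line $L$, then $H^1(\h,V/L^\perp)=0$ by \cite[Section 5.3]{ACL}.
\end{remark}

\section{Spaces without parallel null vector fields}\label{proofsec}

\subsection{The classification and the range of signatures}

\begin{proof}[Proof of Theorem \ref{indextwo}]
Assume that there is no parallel null vector field, and let $o$ be any point. By Proposition \ref{solvable}, $\g'$ is not solvable. By Lemma \ref{split} and Proposition \ref{nonsolvable}, the germ at $o$ is the product of a Riemannian symmetric space and a germ whose symmetric model has the algebra $\fd$, with $W$ positive definite and $N=P$. By Theorem \ref{structure}, Proposition \ref{equations} and Lemma \ref{solutions}, this second factor is some $M(\fd,\tau,h)$.

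Conversely, by Lemma \ref{parallel} the parallel vector fields on such a product span a positive definite space. So none of them is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $g$ by $-g$, we may assume that $p\le q$. If $p\le1$, then $\g'$ is solvable by Proposition \ref{nonsolvable}, and Proposition \ref{solvable} gives a parallel null vector field.

Let $p=2$ and $p+q\le5$, and suppose that $\g'$ is not solvable. As in the previous proof, we get a factor $M(\fd,\tau,h)$ with $(\tau,h)\neq0$ and $W$ positive definite, and now $\dim W\le1$. The vectors $\tau,h_0,h_2,h_3,\dots$ are mutually orthogonal, so exactly one of them is non-zero. This contradicts \eqref{quadric}. Hence Proposition \ref{solvable} applies again.

Now let $p,q\ge2$ and $p+q\ge6$. Take a space $W$ of signature $(p-2,q-2)$, and write it as the orthogonal sum of a non-degenerate plane $\fa_0$ and $k=p+q-6$ non-degenerate lines. Choose $\fl$ with $\epsilon=-1$ if $\fa_0$ is definite, and with $\epsilon=1$ otherwise. Then $\fa_0$ has an orthogonal basis $h_0,\tau$ with
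\[
\la h_0,h_0\ra+2\epsilon\la\tau,\tau\ra=0 .
\]
Let $\fa$ be the sum of the trivial module $\fa_0$ and $k$ copies of the adjoint module. In each copy we take $\rr J$ as the odd part and $Q$ as the even part. We equip it with the multiple of the Killing form that identifies $\rr J$ with one of the $k$ lines. Then $\fa_-=W$, and $M(\fd,\tau,h_0)$ is a proper second-order symmetric manifold of signature $(p,q)$. By Lemma \ref{parallel} it has no non-zero parallel vector field.

It remains to show indecomposability. Let $V=V_1\oplus V_2$ be an orthogonal $\h$-invariant decomposition. The endomorphism $\Omega\in\h$ has rank two, and skew-symmetric endomorphisms have even rank. So $\Omega$ vanishes on one summand, say $V_2$. Then $V_2\subset P^\perp$ and $P\subset V_1$. Since $JW=0$ in these examples, $\h$ maps $P^\perp$ into $P$. Therefore $\h V_2\subset P\cap V_2=0$, and so $V_2=0$.
\end{proof}

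\begin{example}
Non-trivial components $h_j$ do occur in index two. Let $\fl=\mathfrak{su}(2)$ and $j\geq2$. Let $\fa$ be the sum of a trivial line and the real irreducible module of dimension $2j+1$, with a positive definite scalar product. Let $W$ be the fixed space of $\exp(\pi J)$. Then \eqref{quadric} has solutions with $h_j\neq0$. For $j=2$ they have signature $(2,6)$.
\end{example}

In dimension four the Lorentzian picture persists.

\begin{corollary}
A proper second-order symmetric manifold of signature $(2,2)$ is locally a plane wave
\[
2\,\dd u\,\dd v+2\,\dd x^1\dd x^2+\sum_{i,j=1}^2(A_{ij}+uB_{ij})\,x^ix^j\,\dd u^2
\]
with constant symmetric matrices $A$ and $B\neq0$.
\end{corollary}

\begin{proof}
If $\dim N=2$, then $S$ is a tensor on the plane $V/N$. It is then the product of a linear form and the square of an area form. So $U^\perp$ is a line, which is a contradiction. Hence $N$ is a line, and $S_{N^\perp}=0$ by Theorem \ref{structure}(2).

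If $V_s\neq0$, then $\dim V'=2$, and $S$ lies in a tensor power of $N^\perp\cap V'=N$. This is impossible by skew-symmetry. So $\g=\g'$, and this algebra is solvable by the proof of Theorem \ref{main}. Thus $\h_0$ acts nilpotently, and hence trivially, on $N$ and on $N^\perp/N\simeq\rr^{1,1}$. So does $\s$, by \eqref{sflag}. Therefore $R$ and all $S_z$ lie in the symmetric square of $N\wedge N^\perp$. These are the pairs of the stated metrics at the origin, and Theorem \ref{realise} applies.
\end{proof}

\subsection{An explicit metric in dimension six}\label{explicitsec}
We conclude with a direct verification of \eqref{sixmetric}, which is independent of the previous sections. On $\rr^6$ with coordinates $(x,y,\xi,\zeta,z,w)$ set
\[
\theta^+=\dd x,\qquad\theta^-=\dd y+\tfrac12y^2\dd x,\qquad\alpha=-y\,\dd x,\qquad\nu=\theta^+\wedge\theta^- .
\]
Then $\dd\theta^\pm=\mp\alpha\wedge\theta^\pm$ and $\dd\alpha=\nu$. These are the structure equations of the de Sitter metric $\gamma=\theta^+\ot\theta^-+\theta^-\ot\theta^+$. For constants $a$ and $b$ define
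\begin{gather*}
\eta_1=\dd z+a\alpha,\qquad \eta_2=\dd w,\\
\psi_+=\dd\xi-\xi\alpha+\tfrac b2w\,\theta^-,\qquad \psi_-=\dd\zeta+\zeta\alpha+\tfrac b2w\,\theta^+ ,
\end{gather*}
and let $g=2\psi_+\theta^++2\psi_-\theta^-+\eta_1^2+\eta_2^2$. For $a=\sqrt2$ and $b=1$ this is \eqref{sixmetric}.

Introduce the one-forms
\[
\beta_{1\pm}=\pm\tfrac a2\theta^\mp,\qquad\beta_{2\pm}=-\tfrac b2\theta^\mp,\qquad\chi=\xi\theta^+-\zeta\theta^--\tfrac a2\eta_1 .
\]
With summation over $i=1,2$, the formulae
\begin{gather*}
\nabla\theta^\pm=\mp\alpha\ot\theta^\pm,\qquad
\nabla\eta_i=-\beta_{i+}\ot\theta^+-\beta_{i-}\ot\theta^-,\\
\nabla\psi_\pm=\pm\alpha\ot\psi_\pm+\beta_{i\pm}\ot\eta_i\mp\chi\ot\theta^\mp
\end{gather*}
define a metric connection. Their skew-symmetric parts are the exterior derivatives of the coframe, so this is the Levi-Civita connection.

Set $\mu=\psi_+\wedge\theta^+-\psi_-\wedge\theta^-$ and $F=bw+\frac14(b^2-3a^2)$. The curvature forms are
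\[
\dd\alpha=\nu,\qquad \dd\beta_{i\pm}\mp\alpha\wedge\beta_{i\pm}=0,\qquad \dd\chi-\beta_{i+}\wedge\beta_{i-}=\mu+F\nu .
\]
Hence
\[
R=-(\mu\ot\nu+\nu\ot\mu+F\,\nu\ot\nu).
\]
The tensors $\nu$, $\gamma$ and $\theta^\mp\ot\theta^\pm$ are parallel, and
\begin{gather*}
\nabla\mu=\beta_{i+}\ot(\eta_i\wedge\theta^+)-\beta_{i-}\ot(\eta_i\wedge\theta^-),\\
\nabla^2\mu=\tfrac14(b^2-a^2)\,\gamma\ot\nu,\qquad \nabla^2F=\tfrac12b^2\,\gamma .
\end{gather*}
It follows that
\[
\nabla^2R=\tfrac12(a^2-2b^2)\,\gamma\ot\nu\ot\nu .
\]
So $g$ is proper second-order symmetric exactly when $a^2=2b^2\neq0$, in agreement with \eqref{quadric} for $\epsilon=-1$.

A parallel vector field $X$ lies in the kernel of $R$, and hence in the kernels of $\mu$ and $\nu$. It then also lies in the kernel of each $\nabla_Y\mu$, which gives $\pm a\,\eta_1(X)=b\,\eta_2(X)$ for both signs. So $X=0$ whenever $ab\ne0$.

\begin{remark}
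For all $a$ and $b$ these metrics satisfy $\nabla^3R=0$. Taking $a=0$ and $b\neq0$, and omitting the flat factor $\dd z^2$, we obtain a metric of signature $(2,3)$ with $\nabla^3R=0\ne\nabla^2R$ and without non-zero parallel vector fields. The bound $p+q\le5$ in Theorem \ref{main} is therefore specific to order two.
\end{remark}

\end{document}
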